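\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathbb B}
\newcommand{\V}{\mathbb V}
\newcommand{\X}{\mathbb X}
\newcommand{\z}{\mathbf z}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}
\title{\Large\bf The index theorem for row-bounded sequences of commuting operators without purity or finite rank}
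\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Zhang, Zhang and Zhu recently extended the Gleason--Richter--Sundberg index theorem to pure commuting row contractions of finite rank in infinitely many variables. We show that in infinitely many variables the index formula needs neither purity, nor finite rank, nor contractivity. If $I-\sum T_iT_i^*$ is compact, then at every Fredholm point $\lambda$ of the unit ball the index of $\T-\lambda$ is the generic dimension of the cokernel. This is false for finite tuples. It follows from a sharp criterion, which compares the width of the essential spectrum of $\sum T_iT_i^*$ with the spectral gap of the Koszul complex. For every commuting row contraction with Hilbert--Schmidt defect operator, we identify the index with the asymptotic curvature invariant and determine the essential spectrum in the ball off the zero set. For the last result the Hilbert--Schmidt condition is optimal.
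\end{abstract}

\section{Introduction}

Arveson \cite{Ar2} attached a curvature invariant to each commuting row contraction $(T_1,\ldots,T_d)$ of finite rank, and asked in \cite{Ar3} whether, for pure tuples, it is the index of the Koszul complex. Gleason, Richter and Sundberg \cite{GlRS} proved that this holds at every Fredholm point of the ball, and that the remaining points of the ball lie in the zero set of a nonzero bounded holomorphic function. See \cite{Le,Pa} for a single operator and \cite{DEHS} for the Taylor spectrum of such tuples. Purity is essential here: the backward shift has curvature $0$ and nonzero index. Wang, Zhang, Zhang and Zhu \cite{WZZZ} have carried the theorem over to infinite sequences. Our purpose is to show that for infinite sequences the index formula holds under much weaker hypotheses than for finite tuples.

We work in the setting of \cite{WZZZ}, with separable Hilbert spaces. Throughout, $\T=(T_1,T_2,\ldots)$ is a sequence of commuting operators on $H\ne0$ which is \emph{row-bounded}, that is, the row
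\[
T=[T_1,T_2,\ldots]:H\otimes\ell^2\to H
\]
is bounded. Thus $TT^*=\sum T_iT_i^*$. If $\|T\|\le1$, then $\T$ is a \emph{row contraction}. Let $\Lambda=\bigoplus_{p\ge0}\Lambda^p$ be the antisymmetric Fock space over $\ell^2$, with creation operators $E_i\xi=e_i\wedge\xi$, and put $\Lambda^p(H)=H\otimes\Lambda^p$. The Koszul complex and its homology are given by
\[
\partial_{\T,p}=\sum_{i=1}^\infty T_i\otimes E_i^*:\Lambda^p(H)\to\Lambda^{p-1}(H),\qquad
H^p_\T=\ker\partial_{\T,p}/\ran\partial_{\T,p+1}.
\]
The sequence $\T$ is \emph{invertible} if there is $c>0$ such that, for all $p\ge0$, every cycle $x\in\Lambda^p(H)$ is the boundary of some $y$ with $\|y\|\le c\|x\|$. It is \emph{Fredholm} if this holds for all large $p$ and every $H^p_\T$ is finite dimensional. In that case $\ind\T=\sum_p(-1)^p\dim H^p_\T$. The sets of $\lambda\in\ell^2$ for which $\T-\lambda$ is not invertible, respectively not Fredholm, are denoted by $\sigma(\T)$ and $\sigma_e(\T)$.

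Let $\B$ be the open unit ball of $\ell^2$, and for $z\in\ell^2$ write $\z=[z_1I,z_2I,\ldots]$. For a row contraction put
\[
\Delta=(I-TT^*)^{1/2},\qquad F(z)=\Delta(I-\z T^*)^{-1}(I-T\z^*)^{-1}\Delta,\quad z\in\B .
\]
The \emph{asymptotic curvature invariant} of \cite{WZZ} is
\begin{equation}\label{eq:kappa}
\kappa(\T)=\lim_{m\to\infty}\kappa_m(\T),\qquad
\kappa_m(\T)=\int_{\partial\B_m}\lim_{r\to1^-}(1-r^2)\tr F(r\zeta)\,d\sigma_m(\zeta),
\end{equation}
where $\B_m=\B\cap\mathbb C^m$ and $\sigma_m$ is the normalized surface measure. The trace is finite exactly when $\Delta$ is Hilbert--Schmidt.

Let $H^2$ be the Drury--Arveson space on $\B$, with kernel $(1-\langle z,w\rangle)^{-1}$. For a submodule $\mathcal M\subset H^2\otimes\mathbb C^N$ put $\mathcal M_\lambda=\{f(\lambda):f\in\mathcal M\}$ and $\operatorname{fd}(\mathcal M)=\max_\lambda\dim\mathcal M_\lambda$. Let $Z(\mathcal M)$ be the set where the maximum is not attained.

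\begin{thmA}[{\cite[Theorem 1.15]{WZZZ}}]
Let $\mathbb S$ be the compression of $M_z=(M_{z_1},M_{z_2},\ldots)$ to $\mathcal M^\perp$, and let $\lambda\in\B\setminus Z(\mathcal M)$. Then $\mathbb S-\lambda$ is Fredholm, $H^0_{\mathbb S-\lambda}\cong\mathbb C^N/\mathcal M_\lambda$, $H^p_{\mathbb S-\lambda}=0$ for $p\ge1$, and
\[
\ind(\mathbb S-\lambda)=\kappa(\mathbb S)=N-\operatorname{fd}(\mathcal M).
\]
\end{thmA}

To state our results we need intrinsic versions of $N-\operatorname{fd}(\mathcal M)$ and $Z(\mathcal M)$. Suppose that the essential spectrum of the positive operator $TT^*$ satisfies
\begin{equation}\label{eq:ab}
\sigma_{\rm ess}(TT^*)\subset[a^2,b^2],\qquad 0<a\le b.
\end{equation}

\begin{defn}
For $\lambda\in a\B$ let $\nu(\lambda)=\dim\bigcap_i\ker(T_i-\lambda_i)^*$. The \emph{generic corank} and the \emph{zero set} of $\T$ are
\[
\rho(\T)=\min_{\lambda\in a\B}\nu(\lambda),\qquad Z(\T)=\{\lambda\in a\B:\nu(\lambda)>\rho(\T)\}.
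\]
\end{defn}

By Lemma \ref{lem:pencil}, $\nu(\lambda)=\dim H^0_{\T-\lambda}<\infty$, and $Z(\T)$ is closed and nowhere dense in $a\B$. For finite tuples the generic corank is the Samuel multiplicity \cite{Es}. In Theorem A one may take $a=b=1$, and then $\rho(\mathbb S)=N-\operatorname{fd}(\mathcal M)$ and $Z(\mathbb S)=Z(\mathcal M)$. Our main result is the following.

\begin{thm}\label{thm:main}
Let $\T$ be a row-bounded sequence of commuting operators such that $I-\sum T_iT_i^*$ is compact. Then for every $\lambda\in\B\setminus\sigma_e(\T)$,
\[
\ind(\T-\lambda)=\rho(\T).
\]
Moreover, for such $\lambda$ the following are equivalent:
\begin{itemize}
\item[(1)] $\lambda\notin Z(\T)$;
\item[(2)] $H^p_{\T-\lambda}=0$ for all $p\ge1$;
\item[(3)] $H^1_{\T-\lambda}=0$.
\end{itemize}
\end{thm}

In particular the index is nonnegative, and it is the same on all components of $\B\setminus\sigma_e(\T)$. Compactness can be replaced by an inequality. Define the Laplacians and the \emph{essential gap} of $\T-\lambda$ by
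\[
\square_p=\partial_{\T-\lambda,p}^*\partial_{\T-\lambda,p}+\partial_{\T-\lambda,p+1}\partial_{\T-\lambda,p+1}^*,\qquad
\gamma(\lambda)=\inf_{p\ge1}\bigl(\min\sigma_{\rm ess}(\square_p)\bigr)^{1/2}.
\]
The gap is positive at every Fredholm point (Proposition \ref{prop:lower}). Hence Theorem \ref{thm:main} is the case $a=b=1$ of the next theorem.

\begin{thm}\label{thm:gap}
Suppose that \eqref{eq:ab} holds, that $\lambda\in a\B\setminus\sigma_e(\T)$, and that
\begin{equation}\label{eq:gap}
\gamma(\lambda)^2>b^2-a^2.
\end{equation}
Then $\ind(\T-\lambda)=\rho(\T)$, and the statements (1)--(3) of Theorem \ref{thm:main} are equivalent.
\end{thm}

The proof compares two estimates for $\|T_j^kx\|$ as $j\to\infty$, where $x$ is a cycle. Fredholmness gives a lower bound of order $\gamma(\lambda)^k$, unless $x$ is a boundary. On the other hand, if $\lambda\notin Z(\T)$, then every homology class of positive degree has representatives for which this norm is at most about $(b^2-a^2)^{k/2}$.

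Next we locate the Fredholm points and bring in the curvature. For a row contraction let $A$ be the strong limit of $\phi^n(I)$, where $\phi(X)=\sum T_iXT_i^*$. Since $\phi(A)=A$, the formula
\[
V_i^*A^{1/2}=A^{1/2}T_i^*
\]
defines a commuting sequence $\V$ on $\mathcal K=\overline{\ran}\,A$ with $\sum V_iV_i^*=I$. The sequence $\T$ is \emph{pure} if $A=0$, and then $\sigma(\V)=\emptyset$.

\begin{thm}\label{thm:HS}
Let $\T$ be a commuting row contraction whose defect operator $\Delta$ is Hilbert--Schmidt.
\begin{itemize}
\item[(1)] The set $Z(\T)$ lies in the zero set of a nonzero multiplier of $H^2$. For $\lambda\in\B\setminus Z(\T)$, the sequence $\T-\lambda$ is Fredholm if and only if $\lambda\notin\sigma(\V)$. In particular, if $\T$ is pure, then $\sigma_e(\T)\cap\B\subset Z(\T)$.
\item[(2)] The curvature \eqref{eq:kappa} exists and equals $\rho(\T)$. Hence
\[
\ind(\T-\lambda)=\kappa(\T)\qquad\text{for every }\lambda\in\B\setminus\sigma_e(\T).
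\]
\end{itemize}
\end{thm}

Thus, in infinitely many variables, Arveson's index formula holds in the ball whenever both of its sides are defined. Theorem A is the pure, finite rank case of Theorems \ref{thm:main} and \ref{thm:HS}. In that case the equality $\kappa=\rho$ is due to Wang, Zhang and Zhu \cite{WZZ}, following Greene, Richter and Sundberg \cite{GrRS}.

\begin{rem}
\begin{itemize}
\item[(1)] Theorem \ref{thm:main} fails for $d$-tuples, for every finite $d$. The adjoint of the coordinate tuple on the Hardy space of $\partial\B_d$ has $\Delta=0$ and $\rho=\kappa=0$, while its index is $(-1)^d$.
\item[(2)] Equality cannot be allowed in \eqref{eq:gap}, even for pure row contractions with $\|\Delta\|$ arbitrarily small (Example \ref{ex:gap}).
\item[(3)] In Theorem \ref{thm:HS}(1), the Hilbert--Schmidt condition cannot be replaced by any weaker condition on the eigenvalues of $\Delta$ (Example \ref{ex:HS}).
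\item[(4)] The index formula covers the Fredholm points inside $Z(\T)$, but we do not determine which points of $Z(\T)$ are Fredholm. Both cases occur. The origin lies in the zero sets of $(0,M_{z_1},M_{z_2},\ldots)$ on $H^2$ and of the zero sequence on $\mathbb C$, and only the first of these is Fredholm. In finitely many variables, Fredholmness on the zero set of a graded or polynomially generated submodule follows from the recent essential normality theorems \cite{BD,DFT}.
\end{itemize}
\end{rem}

The plan of the paper is the following. Section 2 contains the lower bound for cycles and a homotopy formula. Section 3 proves Theorems \ref{thm:main} and \ref{thm:gap}, and Section 4 proves Theorem \ref{thm:HS}. The examples are in Section 5.

\section{The Koszul complex at a Fredholm point}

We omit tensor products with identity operators, and write $\|\cdot\|_e$ for the essential norm. Multipliers may be operator-valued. We use the following results of \cite{WZZZ}.
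\begin{itemize}
\item[(F1)] The series defining $\partial_{\T,p}$ converges strongly, and $\|\partial_{\T,p}\|\le\sqrt p\,\|T\|$ (Theorem 2.1).
\item[(F2)] The complement of $\sigma_e(\T)$ is open, and the index is locally constant on it (Corollary 5.3).
\item[(F3)] For $\lambda\in\B$, the sequence $M_z-\lambda$ on $H^2$ is Fredholm, with one dimensional homology in degree $0$ and no other homology (Theorem A with $\mathcal M=0$).
\item[(F4)] If $\eta=(\eta_i)$ is a column multiplier of $H^2$, then $\|\sum_{i\le n}M_{\eta_i}\otimes E_i\|\le\|M_\eta\|$ for all $n$. For commuting operators $X_i$, the series $\sum X_i\otimes E_i$ converges strongly if its partial sums are bounded (Theorem 6.2, Lemmas 2.5 and 2.6).
\end{itemize}

The next proposition is where infinitely many variables are needed. It develops the device of wedging a cycle with $e_j$, which is used for finitely supported sequences in \cite[Lemma 3.5]{WZZZ}.

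\begin{prop}\label{prop:lower}
Let $\T-\lambda$ be Fredholm. Then $\gamma(\lambda)>0$. For $p\ge0$, $x\in\ker\partial_{\T-\lambda,p}$ and $k\ge1$,
\[
\liminf_{j\to\infty}\|T_j^kx\|\ge\gamma(\lambda)^k\dist(x,\ran\partial_{\T-\lambda,p+1}).
\]
\end{prop}

\begin{proof}
Since $\lambda_j\to0$, we may replace $\T$ by $\T-\lambda$ and assume that $\lambda=0$. Write $\partial_q=\partial_{\T,q}$ and $\gamma=\gamma(0)$. The range of $\partial_q$ has finite codimension in $\ker\partial_{q-1}$, so it is closed. Let $h_q:\Lambda^{q-1}(H)\to\Lambda^q(H)$ be the Moore--Penrose inverse of $\partial_q$. Fredholmness gives $\sup_q\|h_q\|<\infty$. For $q\ge1$ we have the orthogonal decomposition
\begin{equation}\label{eq:hodge}
I=h_q\partial_q+\partial_{q+1}h_{q+1}+\Pi_q,
\end{equation}
where $\Pi_q$ is the finite rank projection onto $\ker\square_q$. On $(\ker\square_q)^\perp$ the inverse of $\square_q$ is $h_qh_q^*+h_{q+1}^*h_{q+1}$. Hence $\gamma>0$ and $\|h_q\|_e\le1/\gamma$.

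For $y\in\Lambda^q(H)$ we have $\sum_j\|E_j^*y\|^2=q\|y\|^2$. So $E_j^*\to0$ strongly, and $\|E_j^*K\|\to0$ for every compact $K$. Therefore
\begin{equation}\label{eq:tail}
\|E_j^*\Pi_{p+1}\|\to0,\qquad \limsup_{j\to\infty}\|E_j^*h_{p+1}\|\le1/\gamma .
\end{equation}
The anticommutation relations give $\partial E_j+E_j\partial=T_j$ and $\partial E_j^*+E_j^*\partial=0$.

For $l=k,k-1,\ldots,0$ we construct bounded sequences $(u_j^{(l)})_j$ in $\Lambda^{p+1}(H)$ with $E_j^*u_j^{(l)}=0$, and we put
\[
v_j^{(l)}=T_j^lx-\partial u_j^{(l)}.
\]
Start with $u_j^{(k)}=0$. Given $u_j^{(l)}$ with $l\ge1$, set
\[
y_j=E_jT_j^{l-1}x-u_j^{(l)},\qquad u_j^{(l-1)}=-E_j^*h_{p+2}y_j .
\]
These sequences are bounded, and $E_j^*u_j^{(l-1)}=0$. As $T_j^{l-1}x$ is a cycle, $\partial y_j=v_j^{(l)}$. Apply \eqref{eq:hodge} to $y_j$, and then apply $E_j^*$. This gives
\[
T_j^{l-1}(x-E_jE_j^*x)=E_j^*y_j=E_j^*h_{p+1}v_j^{(l)}+\partial u_j^{(l-1)}+E_j^*\Pi_{p+1}y_j .
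\]
By \eqref{eq:tail}, $\|v_j^{(l-1)}\|\le\gamma^{-1}\|v_j^{(l)}\|+o(1)$ as $j\to\infty$. After $k$ steps,
\[
\dist(x,\ran\partial_{p+1})\le\|v_j^{(0)}\|\le\gamma^{-k}\|T_j^kx\|+o(1).\qedhere
\]
\end{proof}

\begin{cor}\label{cor:strong}
If $T_j\to0$ strongly, then $\sigma_e(\T)=\sigma(\T)$.
\end{cor}

\begin{proof}
At a Fredholm point every cycle is a boundary by Proposition \ref{prop:lower}, and $\sup_q\|h_q\|<\infty$.
\end{proof}

This equality is proved in \cite[Theorem 1.14]{WZZZ} under the stronger assumption that $\sum T_i\otimes E_i^*$ converges in norm.

We next record some facts about $H^2$. The monomials are orthogonal, with $\|z^\alpha\|^2=\alpha!/|\alpha|!$. Let $\mathcal H_n\subset H^2$ be the space of homogeneous functions of degree $n$. A computation on monomials shows that for every Hilbert space $\mathcal E$ and every $f\in\mathcal H_n\otimes\mathcal E$,
\begin{gather}
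(n+1)\|z_if\|^2=n\|M_{z_i}^*f\|^2+\|f\|^2,\label{eq:ccr}\\
\lim_{j\to\infty}\|z_j^kf\|^2=\binom{n+k}{k}^{-1}\|f\|^2.\label{eq:newvar}
\end{gather}
Let $\mathcal A$ be the closure of the polynomials in the multiplier norm. On $\mathcal H_n$ the multiplier norm equals the $H^2$ norm. Hence $\mathcal H_n\subset\mathcal A$, and for $0<t<1$ the map $f\mapsto f_t=f(t\,\cdot)$ is bounded from $H^2$ to $\mathcal A$. Passing from a multiplier $\Phi$ to $\Phi_t$ does not increase the multiplier norm.

For a commuting row contraction $\X$, the polynomial calculus extends to a completely contractive homomorphism on $\mathcal A$, by the Drury--Arveson inequality \cite{Ar1}. Fix an ultrafilter on $(0,1)$ converging to $1$. For a scalar multiplier $\psi$, let $\psi(\X)$ be the weak operator limit of $\psi_t(\X)$ along it. These operators lie in the weakly closed algebra generated by $\X$, and $\psi(M_z)=M_\psi$. A bounded operator which intertwines two row contractions $\X$ and $\X'$ also intertwines $\psi(\X)$ and $\psi(\X')$. The following lemma extends \cite[Lemma 7.6]{WZZZ} to sequences that need not be pure.

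\begin{lem}\label{lem:homotopy}
Let $\lambda\in\B$, and let $\varphi$ be a scalar multiplier with $\varphi(\lambda)=1$. There is a column multiplier $\eta$ such that, for every commuting row contraction $\X$, the operator $\Omega=\sum\eta_i(\X)\otimes E_i$ is bounded and, in each degree,
\[
\partial_{\X-\lambda}\Omega+\Omega\,\partial_{\X-\lambda}=\varphi(\X)-I.
\]
\end{lem}

\begin{proof}
By (F3), the range of the row $[M_{z_1}-\lambda_1,M_{z_2}-\lambda_2,\ldots]$ is $\{f:f(\lambda)=0\}$, which contains $\ran M_{\varphi-1}$. Douglas's lemma and Leech's theorem \cite[Theorem 8.57]{AM} give a column multiplier $\eta$ with $\varphi-1=\sum(z_i-\lambda_i)\eta_i$. The series converges in $H^2$, so
\[
\varphi_t(\X)-I=\sum_i(tX_i-\lambda_i)(\eta_i)_t(\X).
\]
The right side is a row times a column. As $t\to1$ the row converges in norm, and the column is bounded by $\|M_\eta\|$. Hence $\varphi(\X)-I=\sum(X_i-\lambda_i)\eta_i(\X)$. By (F4) and complete contractivity, the partial sums of $\Omega$ are bounded by $\|M_\eta\|$, so they converge strongly. The formula now follows from $E_i^*E_j+E_jE_i^*=\delta_{ij}I$ by taking strong limits of partial sums.
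\end{proof}

\section{The Fredholm index vs.\ the generic corank}

Let $H^2(r\B)$ be the space of functions $f$ on $r\B$ with $f(r\,\cdot)\in H^2$. If $f_n$ are the homogeneous parts of $f$, its norm is $(\sum r^{2n}\|f_n\|^2)^{1/2}$. By scaling, (F3) and Lemma \ref{lem:homotopy} apply to $M_z$ on $H^2(r\B)$ and to $\lambda\in r\B$.

\subsection{Scalar multiples}

The following notion is a variant of the scalar multiples of Sz.-Nagy and Foias \cite{SF}. Identities of this kind, obtained from finite determinants, underlie the index theorems of \cite{GlRS,WZZZ}.

\begin{defn}
Let $\Xi:r\B\to B(H\otimes\ell^2,H)$ be a multiplier of $H^2(r\B)$, let $\lambda\in r\B$, and put $D=\ker\Xi(\lambda)^*$. We say that $\Xi$ \emph{has a scalar multiple at $\lambda$} if $\dim D<\infty$ and there are multipliers $\varphi,\Psi,\Gamma$ of $H^2(r\B)$, with $\varphi$ scalar, such that
\begin{equation}\label{eq:sm}
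\varphi I=\Xi\Psi+\Gamma,\qquad \varphi(\lambda)=1,\qquad \ran\Gamma(z)\subset D\quad(z\in r\B).
\end{equation}
\end{defn}

\begin{lem}\label{lem:sm}
Suppose that \eqref{eq:sm} holds and $\dim D<\infty$.
\begin{itemize}
\item[(1)] If $\varphi(z)\ne0$, then $\dim\ker\Xi(z)^*\le\dim D$.
\item[(2)] Suppose also that $\dim\ker\Xi(z)^*\ge\dim D$ for all $z$. If $f:r\B\to D$ is holomorphic and $f(z)\in\ran\Xi(z)$ for all $z$, then $f=0$. In particular $\Gamma\Xi=0$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\varphi(z)\ne0$. By \eqref{eq:sm}, a vector orthogonal to $\ran\Xi(z)$ and to $D$ is zero. So the projection $P_D$ is injective on $\ker\Xi(z)^*$, which proves (1). In case (2), $P_D$ maps $\ker\Xi(z)^*$ onto $D$. Since $f(z)\in D$ is orthogonal to $\ker\Xi(z)^*$, we get $f(z)=0$. Thus $f$ vanishes near $\lambda$, and hence everywhere. This applies to the columns of $\Gamma\Xi=\Xi(\varphi I-\Psi\Xi)$.
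\end{proof}

In the rest of this section we assume \eqref{eq:ab} and put $\Xi(z)=T-\z$. Then $\Xi(z)=\partial_{\T-z,1}$ and $\dim\ker\Xi(z)^*=\nu(z)$.

\begin{lem}\label{lem:pencil}
If $\|\lambda\|<r<a$, then $\Xi$, as a multiplier of $H^2(r\B)$, has a scalar multiple at $\lambda$. Moreover $\nu(\lambda)=\dim H^0_{\T-\lambda}$, and $Z(\T)$ is closed and nowhere dense in $a\B$.
\end{lem}

\begin{proof}
Choose $s\in(r,a)$. The spectral projection $P$ of $TT^*$ for $[0,s^2)$ has finite rank, and there is an operator $X$ with $TX=I-P$ and $\|X\|\le1/s$. The multiplier $\z$ has norm $r$ on $H^2(r\B)$, so $Y=(I-\z X)^{-1}$ is a multiplier. From $\Xi X=I-\z X-P$ we obtain
\begin{equation}\label{eq:param}
I=\Xi XY+PY.
\end{equation}
Thus $\ran\Xi(\lambda)$ has finite codimension, and so it is closed. Hence $\nu(\lambda)=\dim H^0_{\T-\lambda}<\infty$, and there is an operator $X_0$ with $\Xi(\lambda)X_0=I-P_D$. Put $G(z)=(\Xi(\lambda)-\Xi(z))X_0P$. Then $G=GP$, $G(\lambda)=0$ and $P=\Xi X_0P+P_DP+G$. Substituting in \eqref{eq:param},
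\[
I-GY=\Xi(X+X_0P)Y+P_DPY .
\]
Regard $Q=I-PYG$ as a finite matrix of multipliers acting on $\ran P$. Put
\[
\varphi=\det Q,\qquad C=\varphi I+G(\adj Q)PY,
\]
where $\adj$ denotes the adjugate matrix. Then $\varphi(\lambda)=1$ and $(I-GY)C=\varphi I$. So \eqref{eq:sm} holds with $\Psi=(X+X_0P)YC$ and $\Gamma=P_DPYC$.

If $\lambda\notin Z(\T)$, Lemma \ref{lem:sm}(1) gives $Z(\T)\cap r\B\subset\{\varphi=0\}$. Since $\lambda\notin Z(\T)$ and $r\in(\|\lambda\|,a)$ are arbitrary, $Z(\T)$ is closed and nowhere dense in $a\B$.
\end{proof}

\subsection{Evaluation of homogeneous functions at $\T$}

The map
\[
y\mapsto(\z T^*)^ny=\sum_{|\alpha|=n}\frac{n!}{\alpha!}z^\alpha\T^{*\alpha}y
\]
is bounded from $H$ to $\mathcal H_n\otimes H$. Its adjoint sends $z^\alpha\otimes h$ to $\T^\alpha h$, and we denote it by $f\mapsto f(\T)$. By linearity, $f(\T)\in H$ is defined for all $f\in H^2\otimes H$ of finite degree. Checking on monomials gives
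\begin{equation}\label{eq:eval}
(z_if)(\T)=T_if(\T),\qquad (\Xi v)(\T)=0,
\end{equation}
for $f$ and $v$ of finite degree. Clearly $\|f(\T)\|\le\|T\|^n\|f\|$ on $\mathcal H_n\otimes H$. The next lemma replaces $\|T\|$ by any number larger than $b$.

\begin{lem}\label{lem:eval}
For every $R>b$ there are a finite dimensional subspace $N\subset H$ and a constant $C$ such that
\[
\|P_{N^\perp}f(\T)\|\le CR^n\|f\|,\qquad f\in\mathcal H_n\otimes H,\quad n\ge0.
\]
\end{lem}

\begin{proof}
After scaling we may assume that $R=1$. Then $TT^*\le cI+K$, where $c<1$ and $K\ge0$ has finite rank. Consider orthonormal systems $y_1,\ldots,y_q$ such that, for each $l$, the span of $y_1,\ldots,y_l$ is invariant for $\T$ and $\sum_i|\langle T_iy_l,y_l\rangle|^2\ge1$. For such a system $\langle TT^*y_l,y_l\rangle\ge1$, so $q(1-c)\le\tr K$. Take a system of maximal length, possibly empty, and let $N$ be its span. The compression $\T'$ of $\T$ to $N^\perp$ is commuting, $T_i'P_{N^\perp}=P_{N^\perp}T_i$, and its row satisfies $\|T'\|_e<1$. By maximality, $\T'$ has no joint eigenvalue of norm at least $1$.

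Let $z\in\overline\B$. The operator $I-T'\z^*=I-\sum\bar z_iT_i'$ is Fredholm of index $0$. Its kernel is finite dimensional and invariant for $\T'$. If it were nonzero, it would contain a joint eigenvector whose eigenvalue $\mu$ satisfies $\langle\mu,z\rangle=1$, and then $\|\mu\|\ge1$. Hence $I-\z T'^*$ is invertible for every $z\in\overline\B$.

Write $T'^*=U+XY$ with $\|U\|<1$, $Y:N^\perp\to\mathbb C^d$ and $X:\mathbb C^d\to N^\perp\otimes\ell^2$. The series $G=\sum_n(\z U)^n$ converges in the multiplier norm, and
\[
I-\z T'^*=(I-\z U)(I-G\z XY).
\]
So the $d\times d$ matrix $Q=I-YG\z X$ is invertible at every point of $\overline\B$. Its entries are norm convergent sums of homogeneous functions, and therefore lie in $\mathcal A$. A character $\chi$ of $\mathcal A$ satisfies $|\sum c_i\chi(z_i)|^2\le\sum|c_i|^2$, so it is evaluation at a point of $\overline\B$. Hence $\det Q$ is invertible in $\mathcal A$, and
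\[
(I-\z T'^*)^{-1}=(I+G\z XQ^{-1}Y)G
\]
is a multiplier. Thus the maps $y\mapsto(\z T'^*)^ny$ from $N^\perp$ to $\mathcal H_n\otimes H$ are uniformly bounded. Their adjoints are the maps $f\mapsto P_{N^\perp}f(\T)$.
\end{proof}

\subsection{The index formula}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:gap}]
It suffices to prove Theorem \ref{thm:gap}. Write $\partial=\partial_{\T-\lambda}$ and $\gamma=\gamma(\lambda)$.

$(1)\Rightarrow(2)$. By \eqref{eq:gap} we can choose $\|\lambda\|<r<a$ and $R>b$ with $\gamma^2>R^2-r^2$. Take $\varphi,\Psi,\Gamma$ from Lemma \ref{lem:pencil}. Since $\lambda\notin Z(\T)$, Lemma \ref{lem:sm} gives $\Gamma\Xi=0$. Let
\[
\delta=\sum_i(z_i-\lambda_i)E_i^*
\]
be the boundary operator of $M_z-\lambda$ on $H^2(r\B)$. Lemma \ref{lem:homotopy} provides a multiplier $\omega=\sum\eta_iE_i$ with $\delta\omega+\omega\delta=\varphi-1$. Both $\delta$ and $\omega$ act pointwise on the factor $\Lambda$, so they commute with $\Xi$ and $\Gamma$.

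Let $p\ge1$, and let $x\in\Lambda^p(H)$ satisfy $\partial x=0$. Regard $x$ as a constant function on $r\B$. Then
\[
\delta x=\sum_i(z_i-T_i)E_i^*x=\Xi g,
\]
where $g$ is the square summable column $(-E_i^*x)_i$. Hence $\delta\Gamma x=\Gamma\Xi g=0$. Since $\Gamma x\in H^2(r\B)\otimes D\otimes\Lambda^p$ and $p\ge1$, (F3) gives $\Gamma x=\delta u'$ for some $u'$. Therefore
\begin{equation}\label{eq:solve}
x=\varphi x-(\delta\omega+\omega\delta)x=\delta u+\Xi v,\qquad u=u'-\omega x,\quad v=\Psi x-\omega g .
\end{equation}
The functions $u$ and $v$ belong to vector-valued $H^2(r\B)$. So the $H^2$ norms of their homogeneous parts $u_n,v_n$ are $O(r^{-n})$.

Let $u_{<n},v_{<n}$ be the sums of the parts of degree less than $n$, and put
\[
f_n=x-\delta u_{<n}-\Xi v_{<n}.
\]
This function has degree at most $n$, and by \eqref{eq:solve} it has no terms of degree less than $n$. Thus $f_0=x$ and $f_n=\z v_{n-1}-\sum z_iE_i^*u_{n-1}$ for $n\ge1$. In particular $f_n$ is homogeneous of degree $n$, and $\|f_n\|=O(r^{-n})$ by (F1). By \eqref{eq:eval},
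\[
x_n:=f_n(\T)=x-\partial\bigl(u_{<n}(\T)\bigr),
\]
so $x_n$ is a cycle homologous to $x$.

Take $N$ from Lemma \ref{lem:eval}. Since $T_j^*\to0$ strongly and $\dim N<\infty$, we have $\|P_NT_j\|\to0$. Lemma \ref{lem:eval} and \eqref{eq:newvar} then give, for $k\ge1$,
\[
\limsup_{j\to\infty}\|T_j^kx_n\|=\limsup_{j\to\infty}\|P_{N^\perp}(z_j^kf_n)(\T)\|\le C'R^{n+k}\binom{n+k}{k}^{-1/2}r^{-n},
\]
with $C'$ independent of $n$ and $k$. Put $d=\dist(x,\ran\partial_{\T-\lambda,p+1})$. Proposition \ref{prop:lower}, applied to $x_n$, yields
\[
d^2\gamma^{2k}\binom{n+k}{k}\le C'^2R^{2k}(R/r)^{2n},\qquad n\ge0,\ k\ge1 .
\]
Choose $0<t<r^2/R^2$ with $\gamma^2>R^2(1-t)$. Multiplying by $t^n$ and summing over $n$, we get
\[
\frac{d^2}{1-t}\left(\frac{\gamma^2}{R^2(1-t)}\right)^k\le\frac{C'^2}{1-tR^2/r^2},\qquad k\ge1 .
\]
Letting $k\to\infty$ shows that $d=0$. As the range of $\partial_{\T-\lambda,p+1}$ is closed, $x$ is a boundary.

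$(2)\Rightarrow(3)$ is trivial.

$(3)\Rightarrow(1)$. If $H^1_{\T-\lambda}=0$, then $\square_1$ is invertible. So there is $c>0$ such that the Laplacian of $\T-\mu$ in degree $1$ is at least $cI$ for all $\mu$ near $\lambda$. Then the spectrum of $\Xi(\mu)\Xi(\mu)^*$ lies in $\{0\}\cup[c,\infty)$, and the projection onto $\ker\Xi(\mu)^*$ is norm continuous in $\mu$. Thus $\nu$ is constant near $\lambda$. Since $Z(\T)$ is nowhere dense, $\lambda\notin Z(\T)$.

It remains to compute the index. The number $(\min\sigma_{\rm ess}(\square_p))^{1/2}$ is the infimum of $\liminf\|(\partial+\partial^*)y_n\|$ over weakly null sequences of unit vectors in $\Lambda^p(H)$. Replacing $\lambda$ by $\mu$ changes $\partial+\partial^*$ by an operator of norm $\|\lambda-\mu\|$. Hence $|\gamma(\mu)-\gamma(\lambda)|\le\|\mu-\lambda\|$. By (F2) and Lemma \ref{lem:pencil}, there is a Fredholm point $\mu\in a\B\setminus Z(\T)$ which satisfies \eqref{eq:gap} and has the same index as $\lambda$. Applying $(1)\Rightarrow(2)$ at $\mu$,
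\[
\ind(\T-\lambda)=\ind(\T-\mu)=\dim H^0_{\T-\mu}=\rho(\T).\qedhere
\]
\end{proof}

\section{Essential spectrum and curvature of row contractions}

In this section $\T$ is a commuting row contraction, and $A$, $\mathcal K$, $\V$ are as in the introduction.

\subsection{The characteristic function}

Put $\Delta_*=(I-T^*T)^{1/2}$ and
\[
L(z)=\Delta(I-\z T^*)^{-1},\qquad \Theta(z)=-T+L(z)\z\Delta_*.
\]
Up to a constant unitary summand, $\Theta$ is the characteristic function of \cite{BES}. From $T\Delta_*=\Delta T$ and $L(z)\z T^*=L(z)-\Delta$ one obtains the usual identities
\begin{gather}
I-\Theta(z)\Theta(w)^*=(1-\langle z,w\rangle)L(z)L(w)^*,\label{eq:char}\\
\Theta(z)\Delta_*=L(z)(\z-T),\qquad \Theta(z)T^*=L(z)\Delta-I.\label{eq:char2}
\end{gather}
So $\Theta$ is a contractive multiplier, and $I-\Theta(z)\Theta(z)^*=(1-\|z\|^2)F(z)$.

Define $W:H^2\otimes H\to H$ by $W(z^\alpha\otimes h)=\T^\alpha\Delta h$, so that $(W^*y)(z)=L(z)y$. Then $WW^*=\sum_n\phi^n(\Delta^2)$. Together with \eqref{eq:char}, this gives
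\begin{equation}\label{eq:W}
WW^*+A=I,\qquad W^*W+M_\Theta M_\Theta^*=I.
\end{equation}
Let $J:\mathcal K\to H$ be the restriction of $A^{1/2}$. It is injective, and
\[
WM_{z_i}=T_iW,\qquad JV_i=T_iJ.
\]

\begin{lem}\label{lem:model}
The following statements hold.
\begin{itemize}
\item[(1)] $\dim\ker\Theta(z)^*=\dim\ker(T-\z)^*$ for $z\in\B$.
\item[(2)] For $f\in H^2\otimes H$, one has $Wf\in\ran J$ if and only if $f\in\ran M_\Theta$.
\item[(3)] $\sum_i\|V_i\xi\|^2\le\|\xi\|^2$ for $\xi\in\mathcal K$, and $\sigma_e(\V)=\sigma(\V)$.
\end{itemize}
\end{lem}

\begin{proof}
(1) If $\Theta(z)^*e=0$, then by \eqref{eq:char2} the vector $y=L(z)^*e$ satisfies $T^*y=\z^*y$ and $\Delta y=e$. Conversely, let $T^*y=\z^*y$ and $e=\Delta y$. Then $L(z)^*e=(I-T\z^*)^{-1}(I-TT^*)y=y$, and $\Theta(z)^*e=\Delta_*(\z^*y-T^*y)=0$.

(2) By \eqref{eq:W}, $\ran M_\Theta=\ran(I-W^*W)^{1/2}$ and $W(I-W^*W)^{1/2}=A^{1/2}W$. So $W$ maps $\ran M_\Theta$ into $\ran A^{1/2}=\ran J$. Conversely, if $Wf=A^{1/2}\xi$, then
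\[
f=(I-W^*W)f+(I-W^*W)^{1/2}W^*\xi\in\ran M_\Theta.
\]

(3) For finite tuples the inequality follows from the subnormality of spherical isometries \cite{At}. Here is a direct proof. The map $\xi\mapsto\xi_n=(\sum z_iV_i^*)^n\xi$ is an isometry of $\mathcal K$ into $\mathcal H_n\otimes\mathcal K$, and $M_{z_i}^*\xi_{n+1}=(V_i^*\xi)_n$. Hence $\langle V_i\xi,\xi'\rangle=\langle z_i\xi_n,\xi'_{n+1}\rangle$ for all $\xi'\in\mathcal K$. By \eqref{eq:ccr},
\[
\|V_i\xi\|^2\le\|z_i\xi_n\|^2=\frac{n\|V_i^*\xi\|^2+\|\xi\|^2}{n+1}.
\]
Let $n\to\infty$ and then sum over $i$. In particular $V_j\to0$ strongly, so Corollary \ref{cor:strong} applies.
\end{proof}

\subsection{The essential spectrum}

In one variable, scalar multiples under a trace class hypothesis come from determinants; see the theory of weak contractions in \cite{SF}, and also \cite{TU}. For multipliers of $H^2$ the same argument bounds only the transpose of the adjugate, and transposition is unbounded on matrices of multipliers. We get around this with two results on complete Pick spaces.
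\begin{itemize}
\item[(F5)] For every $G\in H^2\otimes\mathcal E$ there is a scalar multiplier $\psi$ with $\psi(0)=1$ such that $\psi G$ is a multiplier from $H^2$ to $H^2\otimes\mathcal E$ \cite[Theorem 1.1]{AHMR}.
\item[(F6)] The multiplier norm of a finite matrix is at most the multiplier norm of the single column formed by all of its entries. This is Hartz's column-matrix property \cite[Section 3]{Ha}.
\end{itemize}

\begin{lem}\label{lem:det}
If $\Delta$ is Hilbert--Schmidt, then $\Theta$, as a multiplier of $H^2$, has a scalar multiple at every $\lambda\in\B$.
\end{lem}

\begin{proof}
We use only that $\Theta$ is a contractive multiplier and that $I-\Theta(\lambda)\Theta(\lambda)^*$ is of trace class. Composition with an automorphism of $\B$ preserves multiplier norms, so we may assume that $\lambda=0$. The space $D=\ker\Theta(0)^*$ is finite dimensional. Its orthogonal complement has an orthonormal basis $(h_j)$ with
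\[
\Theta(0)\Theta(0)^*h_j=s_j^2h_j,\qquad 0<s_j\le1,\qquad \sum_j(1-s_j)<\infty .
\]
Define an isometry $U$ on $D^\perp$ by $Uh_j=s_j^{-1}\Theta(0)^*h_j$. Then $\Phi=P_{D^\perp}\Theta U$ is a contractive multiplier with $\Phi(0)h_j=s_jh_j$. For $G=I-\Phi$,
\[
\sum_j\|Gh_j\|_{H^2}^2=\sum_j\bigl(1-2s_j+\|\Phi h_j\|_{H^2}^2\bigr)\le2\sum_j(1-s_j)<\infty .
\]
Thus $G\in H^2\otimes\mathcal S_2$, where $\mathcal S_2$ is the Hilbert--Schmidt class of $D^\perp$. Choose $\psi$ by (F5), and let $c$ be the norm of $\psi G$ as a multiplier from $H^2$ to $H^2\otimes\mathcal S_2$.

Let $P_n$ be the projection onto the span of the $h_j$ with $j\le n$. Let $\Phi_n,G_n$ be the corresponding compressions of $\Phi,G$, and put $d_n=\det\Phi_n$ and $C_n=\adj\Phi_n$. A tensor power of $\Phi_n$ is a product of contractive multipliers, so all exterior powers of $\Phi_n$ are contractive multipliers. The two highest ones are $d_n$ and, up to a constant unitary conjugation, the transpose $C_n^{\rm T}$.

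Left multiplication by $C_n^{\rm T}$ acts on a matrix column by column, so it is a contraction on $H^2\otimes P_n\mathcal S_2P_n$. Transposition is a linear isometry of $\mathcal S_2$. Therefore
\[
\psi G_nC_n=\bigl(C_n^{\rm T}\,\psi G_n^{\rm T}\bigr)^{\rm T}
\]
is a multiplier from $H^2$ to $H^2\otimes\mathcal S_2$ of norm at most $c$. By (F6), its norm as a matrix multiplier is also at most $c$. From $\Phi_nC_n=d_nI$ we get $C_n=d_nI+G_nC_n$, and hence
\[
\|M_{\psi C_n}\|\le\|M_\psi\|+c .
\]
Along a subsequence, $\psi C_nP_n$ and $d_n$ converge pointwise, in the weak operator topology, to multipliers $C$ and $d$. Here $d(0)=\prod s_j>0$. Since $P_n\Phi\,\psi C_nP_n=\psi d_nP_n$ and $P_n\to I$ strongly, we obtain $\Phi C=\psi dI$. Put
\[
\varphi=\psi d/d(0),\qquad \Psi=UCP_{D^\perp}/d(0),\qquad \Gamma=\varphi I-\Theta\Psi .
\]
Then $\varphi(0)=1$ and $P_{D^\perp}\Gamma=0$.
\end{proof}

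\begin{proof}[Proof of Theorem \ref{thm:HS}(1)]
Let $\lambda\in\B\setminus Z(\T)$ and $D=\ker\Theta(\lambda)^*$. By Lemma \ref{lem:det},
\begin{equation}\label{eq:smT}
\varphi I=\Theta\Psi+\Gamma,\qquad\varphi(\lambda)=1,\qquad\ran\Gamma(z)\subset D.
\end{equation}
By Lemma \ref{lem:model}(1), $\dim\ker\Theta(z)^*=\nu(z)\ge\rho(\T)=\dim D$ for all $z$. So both parts of Lemma \ref{lem:sm} apply to $\Theta$. The first gives $Z(\T)\subset\{\varphi=0\}$.

Consider the row contraction $\X=\V\oplus M_z$ on $\mathcal K\oplus(H^2\otimes D)$ and the operator
\[
\iota(\xi,f)=J\xi+Wf,
\]
which intertwines $\X$ and $\T$. If $\iota(\xi,f)=0$, then $f\in\ran M_\Theta$ by Lemma \ref{lem:model}(2). So $f=0$ by Lemma \ref{lem:sm}(2), and then $\xi=0$. Thus $\iota$ is injective.

For $y\in H$ we have $y=JA^{1/2}y+WW^*y$ by \eqref{eq:W}. Hence
\[
\varphi(\T)y=J\varphi(\V)A^{1/2}y+WM_\Theta M_\Psi W^*y+WM_\Gamma W^*y .
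\]
All three terms lie in $\ran\iota$, the second by Lemma \ref{lem:model}(2). By the closed graph theorem, $\beta=\iota^{-1}\varphi(\T)$ is bounded. It intertwines $\T$ and $\X$, and
\[
\iota\beta=\varphi(\T),\qquad\beta\iota=\varphi(\X).
\]
By Lemma \ref{lem:homotopy}, $\iota$ and $\beta$ induce mutually inverse isomorphisms between $H^p_{\X-\lambda}$ and $H^p_{\T-\lambda}$. They also transfer the uniform bounds. Indeed, if $x$ is a cycle for $\T-\lambda$ and $\beta x=\partial_{\X-\lambda}u$, then
\[
x=\partial_{\T-\lambda}(\iota u-\Omega x),
\]
and the norms of $\iota,\beta,\Omega$ are bounded independently of the degree. The same argument works with $\T$ and $\X$ interchanged.

So $\T-\lambda$ is Fredholm if and only if $\X-\lambda$ is. By (F3) this happens if and only if $\V-\lambda$ is Fredholm, and by Lemma \ref{lem:model}(3) if and only if $\lambda\notin\sigma(\V)$.
\end{proof}

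\subsection{The curvature invariant}

We follow the method of Greene, Richter and Sundberg \cite{GrRS}, and show that the boundary values of $\Theta$ are partial isometries. When $\T$ is not pure there is an extra term, which is controlled by Lemma \ref{lem:model}(3).

\begin{proof}[Proof of Theorem \ref{thm:HS}(2)]
Write $\rho=\rho(\T)$, and fix an identity \eqref{eq:smT} with $\dim D=\rho$. Let $m\ge2$ be so large that $\varphi$ is not identically zero on $\B_m$. We show that $\kappa_m(\T)=\rho$. By Fatou's theorem on complex lines, the functions in \eqref{eq:smT} and their adjoints have strong radial limits at almost every $\zeta\in\partial\B_m$. Also $\varphi(\zeta)\ne0$ almost everywhere.

We claim that $\Theta(\zeta)$ is a partial isometry almost everywhere. Fix $v\in H\otimes\ell^2$, put $f=\Theta v\in H^2\otimes H$, and let $k_w$ be the normalized kernel at $w$. By \eqref{eq:char},
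\begin{equation}\label{eq:two}
\bigl\langle(I-\Theta(w)\Theta(w)^*)f(w),f(w)\bigr\rangle=\|W(k_wf(w))\|^2\le2\|W(k_wf)\|^2+2\|k_w(f-f(w))\|^2 .
\end{equation}
We integrate both terms over $w=r\zeta$. Put
\[
\varepsilon(r)=(1-r^2)\sum_{n\ge0}\frac{r^{2n}}{n+1},
\]
which tends to $0$ as $r\to1$.

By Lemma \ref{lem:model}(2), $Wf=J\xi$ for some $\xi$, and so $W(k_wf)=Jk_w(\V)\xi$. Integration of monomials over the sphere gives
\[
\int\|k_{r\zeta}(\V)\xi\|^2d\sigma_m(\zeta)=(1-r^2)\sum_{n\ge0}r^{2n}\binom{n+m-1}{n}^{-1}\sum_{\alpha\in\mathbb Z_+^m,\,|\alpha|=n}\frac{n!}{\alpha!}\|\V^\alpha\xi\|^2 .
\]
The inner sum is at most $\|\xi\|^2$ by Lemma \ref{lem:model}(3). Since $m\ge2$, the integral is at most $\varepsilon(r)\|\xi\|^2$.

For the second term consider the quadratic forms
\[
q_r(g)=\int\|k_{r\zeta}(g-g(r\zeta))\|^2d\sigma_m(\zeta),\qquad g\in H^2\otimes H.
\]
The function $k_wg(w)$ is the orthogonal projection of $k_wg$ onto $k_w\otimes H$. By the rotation invariance of $\sigma_m$,
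\[
q_r(g)\le\int\|k_{r\zeta}g\|^2d\sigma_m(\zeta)=(1-r^2)\sum_{n\ge0}r^{2n}\int\|\langle\cdot,\zeta\rangle^ng\|^2d\sigma_m(\zeta)\le\|g\|^2 .
\]
Applying \eqref{eq:ccr} to the homogeneous parts of $k_w$, we find
\[
\|(z_i-w_i)k_w\|^2=\|z_ik_w\|^2-\|M_{z_i}^*k_w\|^2\le\varepsilon(\|w\|).
\]
If $g$ is a polynomial in finitely many variables, then $g-g(w)$ is a finite sum of terms $(z_i-w_i)g_i$, where the $g_i$ are polynomials with multiplier norms bounded uniformly in $w\in\B$. So $q_r(g)\to0$ for such $g$, and by density for all $g$.

Fatou's lemma and \eqref{eq:two} now give $(I-\Theta(\zeta)\Theta(\zeta)^*)\Theta(\zeta)v=0$ almost everywhere. Letting $v$ run through a countable dense set proves the claim. Thus $I-\Theta(\zeta)\Theta(\zeta)^*$ is the projection onto $\ker\Theta(\zeta)^*$. By \eqref{eq:smT}, $P_D$ is injective on this kernel when $\varphi(\zeta)\ne0$. Hence
\begin{equation}\label{eq:bdry}
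\tr(I-\Theta(\zeta)\Theta(\zeta)^*)\le\rho\qquad\text{almost everywhere}.
\end{equation}

Finally, let $(h_j)$ be an orthonormal basis of $H$, and write
\[
\tau(z)=(1-\|z\|^2)\tr F(z)=\sum_j\tau_j(z),\qquad\tau_j(z)=1-\|\Theta(z)^*h_j\|^2 .
\]
These functions are continuous, nonnegative, and superharmonic on each complex line through $0$. A nonnegative superharmonic function on the disc has radial limits almost everywhere \cite{Li}. So the limit defining $\kappa_m(\T)$ exists almost everywhere, by Fubini's theorem. Since $\tau(z)\ge\dim\ker\Theta(z)^*\ge\rho$, we have $\kappa_m(\T)\ge\rho$. On the other hand, $\int\tau_j(r\zeta)\,d\sigma_m\le\tau_j(0)$ and $\sum\tau_j(0)=\tr\Delta^2<\infty$. Fatou's lemma, dominated convergence and \eqref{eq:bdry} give
\[
\kappa_m(\T)\le\lim_{r\to1^-}\sum_j\int\tau_j(r\zeta)\,d\sigma_m(\zeta)=\int\tr(I-\Theta(\zeta)\Theta(\zeta)^*)\,d\sigma_m(\zeta)\le\rho .
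\]
Thus $\kappa(\T)=\rho$, and the index formula follows from Theorem \ref{thm:main}.
\end{proof}

\section{Sharpness of the hypotheses}

\begin{exam}\label{ex:gap}
Let $0<\varepsilon\le a$ and $b^2=a^2+\varepsilon^2$. Let $B$ be the backward shift on $\ell^2$. On $H=\ell^2\otimes H^2$ put
\[
T_1=aB\otimes I,\qquad T_{i+1}=\varepsilon I\otimes M_{z_i},\quad i\ge1 .
\]
Then $TT^*=b^2I-\varepsilon^2I\otimes P_0$, where $P_0$ is the projection onto the constants. So \eqref{eq:ab} holds. Since $T_1$ is onto, $\rho(\T)=0$.

The operator $T_1$ commutes with the adjoints of the other $T_i$. Hence the Laplacian of $\T$ is $\square'\otimes I+I\otimes\square''$, where $\square'$ and $\square''$ are the Laplacians of the single operator $aB$ and of $\varepsilon M_z$. The first is $a^2BB^*\oplus a^2B^*B$. It has a one dimensional kernel, in degree $1$, and equals $a^2I$ on the complement. The second is $\varepsilon^2(I-P_0)$ in degree $0$. In degrees $p\ge1$ it is at least $\varepsilon^2I$, because
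\[
n\,\partial_{M_z,p+1}\partial_{M_z,p+1}^*+(n+1)\,\partial_{M_z,p}^*\partial_{M_z,p}=(n+p)I\qquad\text{on }\mathcal H_n\otimes\Lambda^p
\]
(see the proof of \cite[Proposition 7.3]{WZZZ}). So the Laplacian of $\T$ has a one dimensional kernel, in degree $1$, and is at least $\varepsilon^2I$ on the complement. Therefore $\T$ is Fredholm, and
\[
\gamma(0)^2\ge b^2-a^2,\qquad\ind\T=-1\ne\rho(\T).
\]
By Theorem \ref{thm:gap}, $\gamma(0)^2=b^2-a^2$.

If $b=1$, then $\T$ is a row contraction with $\|\Delta\|=\varepsilon$. It is pure, since $\phi^n(I)$ acts on $\ell^2\otimes\mathcal H_q$ as the scalar $\sum_{l\le q}\binom nl a^{2(n-l)}\varepsilon^{2l}$, which tends to $0$.
\end{exam}

\begin{exam}\label{ex:HS}
Let $0<c_n<1$, $c_n\to0$ and $\sum c_n^2=\infty$. We construct a pure commuting row contraction such that $\Delta$ is diagonal with eigenvalues $c_n$, and $\B\subset\sigma_e(\T)$.

Partition $\mathbb N$ into infinitely many sets $N_l$ with $\sum_{n\in N_l}c_n^2=\infty$. Let $B_l$ be the backward weighted shift with weights $(1-c_n^2)^{1/2}$, $n\in N_l$. The product of the weights is $0$, so $B_l^{*k}\to0$ strongly. The weights tend to $1$, so every $t$ with $|t|<1$ is an eigenvalue of $B_l$. Choose a dense sequence $(\zeta^{(l)})$ in the unit sphere of $\ell^2$, and put
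\[
T_i=\bigoplus_l\zeta_i^{(l)}B_l .
\]
Then $\phi^k(I)=\bigoplus_lB_l^kB_l^{*k}$. So $\T$ is a pure row contraction with the required defect operator. Also $T_j\to0$ strongly, so $\sigma_e(\T)=\sigma(\T)$ by Corollary \ref{cor:strong}.

Let $B_lv=tv$ with $v\ne0$, and let $\lambda=t\zeta^{(l)}$. The vector $v\otimes\sum_i\overline{\zeta_i^{(l)}}e_i$ is annihilated by $\partial_{\T-\lambda,1}$ and by $\partial_{\T-\lambda,2}^*$. Hence $H^1_{\T-\lambda}\ne0$. These points $\lambda$ are dense in $\B$, and $\sigma_e(\T)$ is closed. Therefore $\B\subset\sigma_e(\T)$.

With unweighted shifts, the same construction gives $\Delta=0$, $\T=\V$, $Z(\T)=\emptyset$ and $\B\subset\sigma_e(\T)$. So the set $\sigma(\V)$ cannot be omitted from Theorem \ref{thm:HS}(1).
\end{exam}

\end{document}
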